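\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Reflection in plane sections]{Reflection in plane sections and the\\ singularities of the Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We continue solutions of $P(\Delta)u=0$ with analytic Dirichlet data across hypersurfaces in $\R^d$, $d\geq3$, and determine how far away their first singularities lie. The first main result is a reflection principle: a solution extends to a ball, an annular region or a half-space if the Schwarz reflections of the plane sections of the boundary extend to it and move points inwards. The second gives the exact radius of convergence for the interior Dirichlet problem on a dense class of star-shaped domains. The third is a necessary and sufficient condition for the Rayleigh hypothesis, for all sound-soft gratings and obstacles whose profile has a finite Fourier or Fourier-Laplace series. The proofs rest on a Goursat problem posed at the complex discs in the boundary of the harmonicity hull.
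\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a monic polynomial of degree $m\geq1$ and put $L=P(\Delta)$, where $\Delta$ is the Laplace operator in $\R^d$. By a \emph{solution} we mean a smooth function $u$ with $Lu=0$. Harmonic functions, polyharmonic functions and solutions of the Helmholtz equation are the main examples. Every solution is polyharmonic of infinite order and type $0$, so it continues analytically into the harmonicity hull of its domain (see \cite{ACL}). For annular regions $A(r_0,r_1)=\{x\in\R^d;r_0<|x|<r_1\}$, Kounchev and Render \cite{KR} constructed this continuation from the Fourier-Laplace series.

These results start from a real region on which the function is known to exist. For the solution of a boundary value problem the first task is to find that region. Suppose that $u$ has entire Dirichlet data on a real-analytic hypersurface $\Gamma$. How far beyond $\Gamma$ does $u$ extend, and where does its Fourier-Laplace series converge?

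In the plane this is governed by the \emph{Schwarz function} $S$, the holomorphic function with $S(z)=\overline z$ on $\Gamma$, and by the reflection $\sigma=\overline S$ (see \cite{Lewy}, \cite{Mi80}, \cite{BB}). In this way Ebenfelt \cite{Eb} found the singularities for the curve $x_1^4+x_2^4=1$. The method does not carry over directly to higher dimension: in $\R^3$ only planes and spheres admit a point to point reflection \cite{EK}. Local reflection operators exist \cite{Ga}, but the global results known to us concern special surfaces, such as ellipsoids \cite{KS}, surfaces of revolution \cite{Kh}, circular cylinders \cite{GR16} and circular cones \cite{GR22}. Render \cite{Re} proved that singularities must occur for many algebraic boundaries, by an argument which does not locate them. The problem is surveyed in \cite{KL}.

The \textbf{first main result} says that the planar reflections still govern the continuation in $\R^d$, provided that all plane sections are used together. Let $\Omega=\{r\theta;|\theta|=1,\,0\leq r<\rho(\theta)\}$ with $\rho$ positive and real-analytic. Suppose that in each plane $\Pi$ through the origin the Schwarz reflection $\sigma_\Pi$ of $\partial\Omega\cap\Pi$ extends to the points $p\notin\overline\Omega$ with $|p|<R$, and that $|\sigma_\Pi(p)|<|p|$ there. Then every solution with entire Dirichlet data extends to the ball of radius $R$. Theorem \ref{ThmSections} gives this together with its analogues for exterior domains and periodic graphs. It follows from a general criterion for the removal of a boundary singularity, Theorem \ref{ThmReflection}.

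The \textbf{second main result}, Theorem \ref{ThmRadius}, shows that this radius is exact when the gradient of $\log\rho$ is meromorphic on the complex sphere. For such domains the inequality for $\sigma_\Pi$ holds automatically. Let $R^*$ be the distance from the origin to the nearest exterior singularity of the Schwarz functions of the central sections. Then all solutions with entire data extend to the ball of radius $R^*$, and for polynomial data outside one hyperplane they extend to no larger ball. For $x_1^4+\cdots+x_d^4<1$ we obtain $R^*=2^{3/4}$ in every dimension. Moreover $R^*=\infty$ only for ellipsoids. This proves, within the class considered, the conjecture of Khavinson and Shapiro \cite{KS} that only ellipsoids have entire solutions for all polynomial or all entire data. We do not settle that conjecture for arbitrary domains; its planar polynomial version was recently proved in \cite{SZ}.

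The \textbf{third main result} concerns the hypothesis of Rayleigh \cite{Ra} that the series of outgoing waves for a scattered field converges down to the scatterer. For the planar grating $x_2=a\cos x_1$ it fails when $a>0.4477\ldots$, by Petit and Cadilhac \cite{PC}, and it holds for smaller $a$, by Millar \cite{Mi71}. Other planar profiles are discussed in \cite{BF}. For doubly periodic surfaces Hill and Celli \cite{HC} obtained limits of convergence from a saddle point analysis; we know of no proof that such a criterion is sufficient. We prove in Theorem \ref{ThmGrating} that for a sound-soft grating $x_d=h(x')$, with $h$ any non-constant trigonometric polynomial, the series converges above the height
\begin{equation}\label{eqH}
H=\sup\ \inf_{\tau}\ \bigl(\re h(x'+\tau\eta)-|\im\tau|\bigr)
\end{equation}
and diverges below it. The supremum is over real points $x'$, real unit vectors $\eta$, and paths from the real axis along which $\im\tau\rightarrow-\infty$; the infimum is taken along the path. This holds for every single incident plane wave, whatever its direction and wave number. Theorem \ref{ThmObstacle} is the corresponding result for obstacles.

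Section 2 describes the hulls and the Schwarz functions of the sections. Section 3 contains the reflection principle. Its proof combines a Goursat problem with propagation along complex curves, and it is indebted to the local continuation theory of Zerner \cite{Ze}, Tsuno \cite{Ts}, and Hanges and Treves \cite{HT}; see also \cite{Ma} for boundary problems. The first two main results are proved in Sections 4 and 5, and the third in Sections 6 and 7. The Appendix supplies the estimate needed for the Goursat problem.

We assume $d\geq3$ from now on. We write $q(x)=\sum_jx_j^2$ for complex vectors and $Q=\{x\in\C^d;q(x)=1\}$. The Lie norms are $L_\pm(x)=(|x|^2\pm\sqrt{|x|^4-|q(x)|^2})^{1/2}$. A function \emph{vanishes to order $m$} on a set if all its derivatives of order less than $m$ vanish there.

\section{Basic facts and examples}

We treat three settings at once. Each has a base $M$, a level function $t$, and a point $p(\theta,s)$ of level $s$ over each $\theta\in M$:
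\[
\begin{array}{llll}
\text{(B)} & M=\mathbb{S}^{d-1}, & t(x)=\log|x|, & p(\theta,s)=e^{s}\theta,\\
\text{(E)} & M=\mathbb{S}^{d-1}, & t(x)=-\log|x|, & p(\theta,s)=e^{-s}\theta,\\
\text{(H)} & M=\R^{d-1}, & t(x)=-x_d, & p(\theta,s)=(\theta,-s).
\end{array}
\]
Thus $D_r=\{t<r\}$ is a ball, the annular region $A(e^{-r},\infty)$, or a half-space. The curves $s\mapsto p(\theta,s)$ are called \emph{rays}. A \emph{normal plane} is an oriented two-dimensional plane containing a ray. We let $\mathcal{G}$ be $SO(d)$ in (B) and (E), and the group of proper motions of $\R^{d-1}$ in (H). It preserves $t$ and acts transitively on pairs formed by a normal plane and a ray in it.

Given a normal plane $\Pi$, take Cartesian coordinates in which $\Pi$ is the $(x_1,x_2)$-plane, and put
\[
z=x_1+ix_2,\qquad w=x_1-ix_2,\qquad y=(x_3,\ldots,x_d).
\]
Then $\Delta=4\partial_z\partial_w+\Delta_y$. We identify a point of $\Pi$ with its coordinate $z$. For $p,p'\in\Pi$ let $[p,p']$ be the point of $\C^d$ with $z=p$, $w=\overline{p'}$, $y=0$. It depends only on $p,p'$ and the oriented plane. Reversing the orientation conjugates it, which is the same as exchanging $p$ and $p'$. Every $x\in\C^d$ has this form for some normal plane.

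For $x=[p,p']$ the set $\Sigma(x)=\{\xi\in\R^d;q(x-\xi)=0\}$ is the $(d-2)$-sphere with diameter $pp'$ which is perpendicular to $\Pi$. Hence
\[
T(x):=\max_{\Sigma(x)}t=\max\{t(p),t(p')\}.
\]
In the three settings $T$ equals $\log L_+$, $-\log L_-$ and $|\im x'|-\re x_d$, where $x=(x',x_d)$. The harmonicity hull of $D_r$ is $\widehat D_r=\{T<r\}$. The following fact is known (see \cite{ACL}), and its proof is short.

\begin{lemma}\label{LemHull}
A solution on $D_r$ continues analytically along every path in $\widehat D_r$ which starts in $D_r$.
\end{lemma}

\begin{proof}
Take a radial fundamental solution $E$ of $L$. In the variable $\log|x|$ it satisfies a monic linear differential equation with entire coefficients, so $E$ is an entire function of $\log q$. Let $\chi\in C_0^\infty(D_r)$ equal $1$ near $\Sigma(x)$ for all $x$ on the path. Near the initial point $u=E*L(\chi u)$. For $\xi$ in the support of $L(\chi u)$, the function $q(x-\xi)$ has no zero on the path. So we may continue under the integral sign.
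\end{proof}

In (B) and (H) the hull is convex, and the continuation is single-valued. In (E) it is single-valued on the Riemann domain of $\log q$ over $\widehat D_r$. Indeed, writing $x=e^v\theta$, this domain is $\{(v,\theta)\in\C\times Q;\re v>\log L_+(\theta)-r\}$, which is simply connected.

For $p\in\partial D_r$ and a normal plane $\Pi$ through $p$ we call
\[
N(p,\Pi)=\{[p,p'];\ p'\in\Pi\cap D_r\}\subset\partial\widehat D_r
\]
a \emph{null disc}. The function $T$ is real-analytic near it, is even in $y$, and equals $t(z)$ for $y=0$. Choose the coordinates so that $p=0$ and $e_1$ is the outer normal of $D_r$. Then
\begin{equation}\label{eqT}
T(z,w,y)=r+c\re z+O(|z|^2+|y|^2),\qquad c>0,
\end{equation}
locally uniformly along the disc. So $\partial\widehat D_r$ is smooth there. Moreover, for each compact set $K$ of values of $w$ in the disc there is $\delta_0>0$ such that
\begin{equation}\label{eqBall}
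(\overline B\setminus\{0\})\times K\subset\widehat D_r,\qquad B=\{(z,y);|z+\delta_0|^2+|y|^2<\delta_0^2\}.
\end{equation}

Now let $g:M\rightarrow\R$ be real-analytic, and in (H) periodic with respect to a lattice. Put
\[
\Omega=\{p(\theta,s);\ s<g(\theta)\},\qquad\Gamma=\partial\Omega,
\]
where in (B) the origin is added to $\Omega$. For a normal plane $\Pi$ let $S_\Pi$ and $\sigma_\Pi=\overline{S_\Pi}$ be the Schwarz function and the reflection of the curve $\Gamma\cap\Pi$. Near $\Gamma$, the point $[p,p']$ lies on the complexification $\Gamma^{\C}$ exactly when $p'=\sigma_\Pi(p)$.

We call a level $r$ \emph{regular} if every $S_\Pi$ extends holomorphically to a neighborhood of $\Pi\cap(D_r\setminus\Omega)$ in $\Pi$. Equivalently, every $S_\Pi$ continues along each ray segment $g(\theta)\leq s<r$ in $\Pi$. The largest regular level is denoted by $r^*\leq\infty$. A regular level $r$ is \emph{contractive} if
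\[
t(\sigma_\Pi(p))<t(p)\quad\text{for all }\Pi\text{ and all }p\in\Pi\cap(D_r\setminus\overline\Omega).
\]

The Schwarz functions of different planes fit together into a complex hypersurface:

\begin{lemma}\label{LemGraph}
Let $r$ be regular and let $I=\{p(\theta,s);g(\theta)\leq s\leq r'\}$, with $g(\theta)\leq r'<r$, be a segment in a normal plane $\Pi$. Write $\Gamma^{\C}$ near the initial point $p_0$ of $I$ as a graph $w=G(z,y)$. Then $G$ extends holomorphically to a neighborhood of $I\times\{0\}$. For $A\in\mathcal{G}$ near the identity and $p\in\Pi$ near $I$, the point $[Ap,\sigma_{A\Pi}(Ap)]$ lies on the graph of $G$ and depends continuously on $(A,p)$.
\end{lemma}

\begin{proof}
For $A$ near the identity in the complexification of $\mathcal{G}$, and $z$ near $p_0$, the condition $A(z,S(A,z),0)\in\Gamma^{\C}$ defines a holomorphic function $S(A,z)$. For real $A$ it is the Schwarz function of $\Gamma\cap A\Pi$ in transported coordinates. Hence for real $A$ it extends in $z$ to a fixed thin neighborhood $U$ of $I$.

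We use the following case of the cross theorem (see \cite{JP}). If $F(a,z)$ is holomorphic for $a$ near $0\in\C^n$ and $z$ in a disc contained in the domain $U$, and if $F(a,\cdot)$ extends to $U$ for all real $a$ near $0$, then $F$ extends to a neighborhood of $\{0\}\times U$. Thus $S$ is holomorphic near $\{\mathrm{id}\}\times I$.

In (B) and (E), with coordinates centered at the origin, the maps
\[
A_b(z,w,y)=(z,\ w-2b\cdot y-q(b)z,\ y+bz),\qquad b\in\C^{d-2},
\]
are complex rotations, and $G(z,y)=S(A_{y/z},z)-q(y)/z$ near $(p_0,0)$. In (H) we have $G(z,y)=S(A_y,z)$, where $A_y$ is the translation by $y$. These formulas extend $G$. The point $A(z,S(A,z),0)$ lies on the graph for $z$ near $p_0$, and therefore for all $z$ near $I$.
\end{proof}

We say that $g$ has a \emph{meromorphic gradient} if $dg$ extends to a meromorphic form on the complexification of $M$, that is, on $Q$ or $\C^{d-1}$.

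\begin{proposition}\label{PropContr}
If $g$ has a meromorphic gradient, then every regular level is contractive.
\end{proposition}

\begin{proof}
A normal plane lies over a geodesic $\theta(\varphi)$ of $M$, parametrized by arc length. Put $\gamma(\varphi)=g(\theta(\varphi))$. With a suitable direction of $\varphi$, the function $\omega=s+i\varphi$ is a local holomorphic coordinate on $\Pi$. Near $\Gamma$ the reflection is given by
\[
\omega(p)=\gamma(\tau)+i\tau,\qquad\overline{\omega(\sigma_\Pi(p))}=\gamma(\tau)-i\tau
\]
with a complex parameter $\tau$. Subtraction shows that $\tau$ continues together with $S_\Pi$, apart from the isolated points in (B) where $\sigma_\Pi(p)=0$, and that $t(p)-t(\sigma_\Pi(p))=-2\im\tau$. Since $\gamma'$ is meromorphic in $\C$, the identity $d\omega=(\gamma'(\tau)+i)\,d\tau$ persists. Along a ray this gives
\begin{equation}\label{eqDer}
\frac{\partial}{\partial s}\bigl(t(p)-t(\sigma_\Pi(p))\bigr)=-2\im\frac1{\gamma'(\tau)+i}.
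\end{equation}
Whenever $t(p)=t(\sigma_\Pi(p))$, the numbers $\tau$ and $\gamma'(\tau)$ are real, so the right side is positive. The difference starts at $0$ on $\Gamma$, and it can never return to $0$. In (E) this also keeps $\sigma_\Pi(p)$ away from the origin.
\end{proof}

\begin{example}
In (H) every trigonometric polynomial has a meromorphic gradient. In (B) and (E), where $\Gamma=\{\rho(\theta)\theta\}$ and $g=\pm\log\rho$, it suffices that $\log\rho$ or a non-zero real power of $\rho$ be a rational function on the sphere. This includes all positive finite sums of spherical harmonics, and the surfaces $\{F=1\}$ with $F$ a positive homogeneous polynomial.
\end{example}

\section{A reflection principle on the harmonicity hull}

In this section $u$ is a solution on $D=D_r$, continued by Lemma \ref{LemHull}, and $p\in\partial D$. We call a point $x^0\in N(p,\Pi)$ a \emph{data point} if there are a smooth complex hypersurface $V$ through $x^0$, transversal to $N(p,\Pi)$, and a function $f$ holomorphic near $x^0$, such that some branch of $u-f$ vanishes to order $m$ on $V\cap\widehat D$ near $x^0$. We use the coordinates of (\ref{eqT}).

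\begin{proposition}\label{PropGoursat}
This branch of $u$ extends holomorphically to a neighborhood of the data point $x^0$.
\end{proposition}

\begin{proof}
Write $x^0=(0,w_0,0)$ and $V=\{w=G(z,y)\}$. Apply (\ref{eqBall}) to a small closed disc $K$ about $w_0$. For small $\delta>0$ introduce coordinates $X=(X_1,X_2,X'')$ by
\[
z=\delta(X_1-1),\qquad y=\sqrt\delta\,X'',\qquad w=G(z,y)+X_2.
\]
Then $x^0$ is the point $X=(1,0,0)$, and
\[
\delta\Delta=4(\partial_1-\delta G_z\partial_2)\partial_2+\sum_{j\geq3}(\partial_j-\sqrt\delta\,G_{x_j}\partial_2)^2.
\]
As $\delta\rightarrow0$, the coefficients of $(\delta/4)^mL$ therefore converge locally uniformly to those of $(\partial_1\partial_2+\frac14\Delta_{X''})^m$.

Fix $b>0$ with $db^2<\delta_0$. Then fix $\varepsilon>0$, smaller than the radius of $K$, with
\[
\Bigl(1+\frac{(d-2)\varepsilon}{2b^2}\Bigr)^m-1<1.
\]
For the limit operator, the left side is the sum in Lemma \ref{LemApp} of the Appendix, with $\beta=(m,m,0,\ldots,0)$ and radii $(2,\varepsilon,b,\ldots,b)$. So that lemma applies to $(\delta/4)^mL$ for small $\delta$.

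For small $\delta$ the slice $X_1=0$ of the closed polydisc with these radii lies in $B\times K$. Hence
\[
\phi=f+\sum_{j<m}\frac{X_1^j}{j!}\,\partial_1^j(u-f)(0,X_2,X'')
\]
is holomorphic near the closed polydisc. Near $X=0$ the function $u-\phi$ is divisible by $X_1^mX_2^m$ and satisfies $L(u-\phi)=-L\phi$. By Lemma \ref{LemApp}, $u$ extends from $X=0$ to
\[
\frac{|X_1|}2+\frac{|X_2|}\varepsilon+\sum_{j\geq3}\frac{|X_j|}b<1,
\]
a neighborhood of $x^0$. The extension agrees with $u$ near the segment $0\leq X_1<1$, $X_2=0$, $X''=0$, which lies in $B\times K$. Since $\partial\widehat D$ is smooth at $x^0$, it agrees with $u$ on $\widehat D$ near $x^0$.
\end{proof}

The next result is a form of the propagation theorem of \cite{HT}. We prove it directly, since no growth condition on $u$ is available.

\begin{proposition}\label{PropProp}
If a branch of $u$ extends holomorphically at one point of $N(p,\Pi)$, then every branch extends at every point of $N(p,\Pi)$.
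\end{proposition}

\begin{proof}
Let $K$ be a closed round disc of values of $w$ in the null disc, and take $B$ from (\ref{eqBall}). Suppose that a branch of $u$ on $B\times K$ extends at $(0,w_0,0)$, with $w_0$ interior to $K$. Expand $u=\sum_ku_k(\cdot,w)$ in homogeneous polynomials about the center of $B$, and put
\[
v_k(w)=\frac1k\log\sup_B|u_k(\cdot,w)|.
\]
These functions are subharmonic inside $K$. By Cauchy's estimates $\limsup v_k\leq0$ locally uniformly. As $u$ is holomorphic near $\overline B\times\{w_0\}$, we have $v_k\leq-c<0$ on a fixed disc about $w_0$ for large $k$. By the two constants theorem, every interior point $w_1$ of $K$ has a neighborhood on which $v_k\leq-c'<0$ for large $k$. So the series converges near $\overline B\times\{w_1\}$, and $u$ extends at $(0,w_1,0)$.

Chains of such discs carry the extension along every path in $N(p,\Pi)$. In (E) the function $q$ winds once about $0$ along a large circle in $N(p,\Pi)$, so all branches are reached.
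\end{proof}

\begin{theorem}\label{ThmReflection}
Let $u$ be a solution on $D$ and let $p\in\partial D$. If $N(p,\Pi)$ contains a data point for every normal plane $\Pi$ through $p$, then $u$ extends analytically to a neighborhood of $p$.
\end{theorem}

\begin{proof}
Let $p=0$, let $e_1$ be the outer normal, and put $a_0=-\varepsilon e_1$ with $\varepsilon>0$ small. Consider the compact convex set
\[
J=\{a_0+i\eta;\ \eta\in\R^d,\ \eta\perp e_1,\ |\eta|\leq\varepsilon\}.
\]
Its points with $|\eta|<\varepsilon$ lie in $\widehat D$. A point with $|\eta|=\varepsilon$ equals $[p,p-2\varepsilon e_1]$ for the plane spanned by $e_1$ and $\eta$, suitably oriented. By Propositions \ref{PropGoursat} and \ref{PropProp}, $u$ continues from $a_0$ to a neighborhood of $J$.

The operator $P(\partial_s^2-\Delta_\eta)$ is a product of wave operators with constant potentials, so it has propagation speed $1$ (see \cite[Section 12.5]{Ho}). Thus there are distributions $E_j$ supported in $|\eta|\leq\varepsilon$ such that $v(\varepsilon,0)=\sum_{j<2m}\langle E_j,\partial_s^jv(0,\cdot)\rangle$ for each smooth $v$ annihilated by this operator near the cone $0\leq s\leq\varepsilon-|\eta|$. If the closed real ball of radius $\varepsilon$ about $a$ lies in $D$, we may take $v(s,\eta)=u(a+se_1+i\eta)$. This gives
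\[
u(a+\varepsilon e_1)=\sum_{j<2m}\bigl\langle E_j,\ \partial_{x_1}^ju(a+i\,\cdot)\bigr\rangle.
\]
These points $a$ form an open set with $a_0$ in its closure. The right side is holomorphic in $a$ near $a_0$, so it continues $u$ to a neighborhood of $p$.
\end{proof}

\begin{remark}
No plane can be omitted. On a ball the harmonic function $1/z$ is singular at $p$, although it is holomorphic along all the discs $N(p,\Pi)$ but one.
\end{remark}

\section{Analytic extensions by reflection in plane sections}

For a regular and contractive level $r$ define
\[
W_r=\{[p,\sigma_\Pi(p)];\ \Pi\text{ a normal plane},\ p\in\Pi\cap(D_r\setminus\Omega)\}.
\]
This set contains $\Gamma\cap D_r$. It lies in $\widehat D_r$, because $T([p,\sigma_\Pi(p)])=t(p)$. We can now prove the first main result.

\begin{theorem}\label{ThmSections}
Let $r$ be a regular and contractive level, and let $f$ be holomorphic in a neighborhood of $W_r$. Let $u$ be a solution on $\Omega$, smooth up to $\Gamma\cap D_r$, such that $u-f$ vanishes to order $m$ on $\Gamma\cap D_r$. In (H) assume that the lattice translations multiply $u$ by constants. Then $u$ extends to a solution on $\Omega\cup D_r$.
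\end{theorem}

\begin{proof}
Let $r_0\leq r$ be the largest level such that $u$ extends to $\Omega\cup D_{r_0}$, and suppose that $r_0<r$. We show that $u$ extends near every point $p=p(\theta,r_0)$. This is trivial for $p\in\Omega$. For $p\in\Gamma$ it is the analyticity up to the boundary of solutions with analytic Dirichlet data \cite{MN}.

Let $p\notin\overline\Omega$ and let $\Pi$ be a normal plane through $p$. Put $p_s=p(\theta,s)$ and
\[
x(s)=[p_s,\sigma_\Pi(p_s)],\qquad g(\theta)\leq s\leq r_0.
\]
By contractivity $x(s)\in\widehat D_{r_0}$ for $s<r_0$, and $x(r_0)\in N(p,\Pi)$. The path lies on the graph $V=\{w=G(z,y)\}$ of Lemma \ref{LemGraph}, which is transversal to the null disc. Continue $u$ along the path for $s<r_0$. The holomorphic functions
\[
\bigl(\partial_w^j(u-f)\bigr)(z,G(z,y),y),\qquad j<m,
\]
vanish near the initial point, where $V=\Gamma^{\C}$. So they vanish near the whole path for $s<r_0$. By (\ref{eqT}) the set $V\cap\widehat D_{r_0}$ is connected near $x(r_0)$. Thus $x(r_0)$ is a data point, and Theorem \ref{ThmReflection} extends $u$ near $p$.

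The local extensions agree with each other and with $u$, by analyticity along the rays. The set $\{t=r_0\}$ is compact, in (H) modulo the lattice. Hence $u$ extends to a higher level, a contradiction.
\end{proof}

\section{The radius of convergence for the interior problem}

We work in (B) and assume that the Dirichlet problem for $L$ on $\Omega$ is uniquely solvable, as it is for $L=\Delta^m$. For smooth $f$ let $u_f$ be the solution such that $u_f-f$ vanishes to order $m$ on $\Gamma$. Let $R(f)$ be the radius of the largest ball about $0$ to which $u_f$ extends. It is also the radius of the largest ball on which the Fourier-Laplace series of $u_f$ converges compactly. Put $R^*=e^{r^*}$.

\begin{theorem}\label{ThmRadius}
Assume that $g$ has a meromorphic gradient.
\begin{enumerate}
\item[(i)] $R(f)\geq R^*$ for every entire function $f$.
\item[(ii)] If $R^*<\infty$, there is a point $x^1\in\widehat D_{r^*}$ such that the functional $f\mapsto u_f(x^1)-f(x^1)$ does not vanish on all polynomials, and $R(f)=R^*$ for every entire $f$ outside its kernel.
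\item[(iii)] $R^*=\infty$ if and only if $\Omega$ is an ellipsoid.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition \ref{PropContr} and Theorem \ref{ThmSections}. For (ii) write $D=D_{r^*}$ and $W=W_{r^*}$. The values of $f$ near $W\cup\Gamma$ already determine $u_f$ in $\widehat D$. We show that a further extension would force $u_f=f$ on a second sheet, where $f$ can be prescribed independently.

1. \emph{$W$ is a closed complex hypersurface in $\widehat D$, smooth and invariant under conjugation.} By Lemma \ref{LemGraph}, the set $W\cap\{T\leq r\}$ is compact for $r<r^*$. Invariance follows by reversing orientations.

Let $x^0=[p,\sigma_\Pi(p)]$ with $p\notin\overline\Omega$. Each $x$ near $x^0$ is uniquely of the form $[p_1,p_1']$ with $|p_1'|<|p_1|$, in a plane $\Pi_1$ near $\Pi$. The line $[p_1,\cdot\,]$ meets the graph of Lemma \ref{LemGraph} just once near $x^0$, namely at $[p_1,\sigma_{\Pi_1}(p_1)]$. So $W$ equals that graph near $x^0$.

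Near a point of $\Gamma\cap D$, write a point of $\Gamma^{\C}$ as $[p,\sigma_\Pi(p)]$, with the orientation chosen so that $|\sigma_\Pi(p)|\leq|p|$. The local reflection is an involution exchanging the two sides of $\Gamma$, so contractivity gives $p\notin\Omega$. Hence $W=\Gamma^{\C}$ there.

2. \emph{For any $x^1\in\widehat D\setminus(W\cup\R^d)$ there is a polynomial $f$ with $u_f(x^1)\neq f(x^1)$.} Fix $r$ with $T(x^1)<r<r^*$. By Cartan's theorem some $F$ holomorphic on the convex domain $\widehat D$ vanishes on $W$ and has $F(x^1)=i$, $F(\overline{x^1})=-i$. Averaging $F(x)$ with $\overline{F(\overline x)}$, we may assume that its Taylor coefficients are real. A partial sum of its homogeneous expansion is then a real polynomial $h$ which maps $W_r\cup\R^d$ into the strip $U=\{|\im\zeta|<1/2\}$ and has $h(x^1)\notin U$.

For $\phi$ holomorphic on $U$, Theorem \ref{ThmSections} and Lemma \ref{LemHull} extend $u_{\phi\circ h}$ to $\widehat D_r$. By the closed graph theorem, $\phi\mapsto u_{\phi\circ h}(x^1)$ is continuous for compact convergence on $U$. By Runge's theorem it cannot equal $\phi(h(x^1))$ for all polynomials $\phi$.

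3. It remains to find such a point $x^1$ with $u_f(x^1)=f(x^1)$ whenever $R(f)>R^*$. If $u_f=f$ for all these $f$, any point will do. Otherwise fix one of them with $u_f\neq f$. Then $u_f-f$ is holomorphic in a larger Lie ball. It vanishes on $W$, since each component of $W$ contains an open piece of $\Gamma$. Let $Z$ be the union of those irreducible components of its zero set which contain a component of $W$. We claim that \emph{$Z$ meets the closure of each null disc of $D$ in a finite set.}

Use the double covering $(\lambda,\theta)\mapsto\lambda\theta$ of $\{q\neq0\}$ by $\C^*\times Q$. Over $\{q\neq0\}$, each component of $Z$ is the image of an irreducible hypersurface containing a piece of $\{\lambda=e^{g(\theta)}\}$. The meromorphic form $d\lambda/\lambda-dg$ vanishes on this hypersurface by the identity theorem. Hence near a real point $p\neq0$ the set $Z$ is a finite union of hypersurfaces $\lambda=ce^{g(\theta)}$. On the line $[p,\cdot\,]$ we have $\theta=\theta(\tau)$ and $d\lambda/\lambda=-i\,d\tau$, whereas $dg=\gamma'(\tau)\,d\tau$ with $\gamma'$ real at $p$. So $Z$ does not contain this line near $p$, and the claim follows.

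4. No level above $r^*$ is regular. By compactness there is a pair $(\Pi,p)$, with $p\in\Pi\setminus\Omega$ and $|p|=R^*$, such that the Schwarz functions of the planes near $\Pi$ do not all extend to a fixed neighborhood of $p$. Clearly $p\notin\Gamma$. Let $\mathcal{P}$ be the connected set of pairs $(\Pi_1,p_1)$ with $|p_1|<R^*$ in a small neighborhood of $(\Pi,p)$. The corresponding points $[p_1,\sigma_{\Pi_1}(p_1)]$ form a connected open piece $W'$ of $W$. Their cluster set as $(\Pi_1,p_1)\rightarrow(\Pi,p)$ is connected and lies in $Z\cap\overline{N(p,\Pi)}$. So it is a single point $x^0=[p,p']$.

We have $|p'|<|p|$. Otherwise $\tau$ would have a real limit along the ray to $p$. The derivative in (\ref{eqDer}) would then be positive near $p$, although the function differentiated is positive and tends to $0$.

After shrinking $\mathcal{P}$, one irreducible factor $\psi$ of a local equation of $Z$ at $x^0$ vanishes on $W'$. Let $k$ be the order of its zero at $x^0$ on $N(p,\Pi)$. Then $\psi$ has exactly $k$ zeros near $x^0$ on each nearby line $[p_1,\cdot\,]$. If $k=1$, the implicit function theorem extends the Schwarz functions, contrary to the choice of $(\Pi,p)$. So $k\geq2$. For a dense set of pairs in $\mathcal{P}$ we have $d\psi\neq0$ at $[p_1,\sigma_{\Pi_1}(p_1)]$, and then this zero is simple, by the transversality in step 1. Fix such a pair and let $x^1$ be another of its $k$ zeros. Then $x^1\in\widehat D\setminus(W\cup\R^d)$.

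Now let $f$ be any entire function with $R(f)>R^*$. The function $u_f-f$ is holomorphic at $x^0$ and vanishes on $W'$, so its germ at $x^0$ is divisible by $\psi$. Consider the power sums of its values at the $k$ zeros. They are given by the integrals $\frac1{2\pi i}\oint(u_f-f)^j\,d\psi/\psi$, $j\geq1$, over small circles lying in $\widehat D$. So they are real-analytic on $\mathcal{P}$. They vanish for pairs close to $(\Pi,p)$, hence on all of $\mathcal{P}$. Thus $u_f(x^1)=f(x^1)$, and (ii) is proved.

5. The Schwarz function of an ellipse is holomorphic outside the ellipse, so $R^*=\infty$ for an ellipsoid. Conversely, let $R^*=\infty$. Then $S=S_\Pi$ is holomorphic outside $\Omega\cap\Pi$ with $|S(z)|\leq|z|$. So $S=az+c+S_0$ with $S_0=O(1/z)$. The function $S_0\cdot(z-\overline aS-\overline c)$ is bounded and holomorphic there, and it equals $|S_0|^2$ on the boundary. Hence it is constant, and $\Gamma\cap\Pi$ is an ellipse $|\overline z-az-c|=\mathrm{const}$.

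Write this ellipse as $F_1+F_2=1$, with $F_j$ homogeneous of degree $j$ on $\Pi$. On a line through $0$, both functions are determined by the two points of $\Gamma$ on that line. So they are well defined on $\R^d$. The function $F_1$ is additive, and $F_2$ satisfies the parallelogram law. Hence they are a linear and a quadratic form, and $\Omega$ is an ellipsoid.
\end{proof}

The planar case of the following example was studied in \cite{Eb}.

\begin{example}
For $\Omega=\{x_1^4+\cdots+x_d^4<1\}$ we have $R^*=2^{3/4}$ for all $d\geq3$.
\end{example}

\begin{proof}
The points $(a,-ib,0,\ldots,0)$ with $a^4+b^4=1$ and $a\geq b\geq0$ describe the Schwarz function of the $(x_1,x_2)$-plane on the positive axis: $z=a+b$ and $S=a-b$. There is a branch point at $a=b$, so $R^*\leq2^{3/4}$.

Steps 3 and 4 apply to the smooth irreducible hypersurface $Z=\{\sum x_j^4=1\}$. They give a point $x=x^0$ with $|w|<|z|=R^*$, near which $Z\cap\widehat D$ has points both in $W$ and outside $W$. As $W$ is open and closed in $Z\cap\widehat D$, the hypersurface $Z$ is not transversal to $\partial\widehat D$ at $x$. By (\ref{eqT}) its tangent space is $\{dz=0\}$.

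Write $z=\zeta\cdot x$, where $q(\zeta)=0$ and $|\zeta|^2=2$. Tangency and $\sum x_j^4=1$ give $\zeta_j=zx_j^3$. Since $2x=z\overline\zeta+w\zeta$, we obtain
\[
\sum x_j^6=0,\qquad|z|^2\sum|x_j|^6=2,\qquad2x_j=|z|^2\overline{x_j}^{\,3}+zwx_j^3.
\]
If $x_j^2=a_je^{i\varphi_j}$ with $a_j>0$, the last equation reads
\[
2=a_j|z|^2e^{-2i\varphi_j}(1+ce^{3i\varphi_j}),\qquad c=w/\overline z,\quad|c|<1.
\]
The function $2\varphi-\arg(1+ce^{3i\varphi})$ is strictly increasing. So there are exactly two possible angles $\varphi',\varphi''$, within $\pi/4$ of $0$ and of $\pi$, and the angle determines $a_j$. The equation $\sum x_j^6=0$ forces both to occur, with $e^{3i\varphi'}=-e^{3i\varphi''}$. Hence $\varphi''=\varphi'+\pi$. Then $1\pm ce^{3i\varphi'}$ have the same argument, so both are positive and $\varphi'=0$.

Thus $k\geq1$ of the numbers $x_j^2$ equal some $a>0$, and $l\geq1$ of them equal some $-b<0$, while the rest vanish. Here $ka^3=lb^3=|z|^{-2}$ and $ka^2+lb^2=1$. It follows that $|z|^{4/3}=k^{1/3}+l^{1/3}\geq2$.
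\end{proof}

\section{The Rayleigh hypothesis for gratings}

From now on $L=\Delta+\kappa^2$ with $\kappa>0$. We consider (H) with $g=-h$, where $h$ is a non-constant real trigonometric polynomial, and (E) with $g=-\log\rho$, where $\rho$ is a positive finite sum of spherical harmonics. Over a geodesic $\theta(\tau)$ the boundary has the entire parametrization
\[
x(\tau)=(\theta(\tau),h(\theta(\tau)))\qquad\text{or}\qquad x(\tau)=\rho(\theta(\tau))\,\theta(\tau).
\]
We abbreviate $h(\theta(\tau))$ and $\rho(\theta(\tau))$ by $h(\tau)$ and $\rho(\tau)$. An \emph{escape path} is a path in the $\tau$-plane which starts on the real axis and along which $\im\tau\rightarrow-\infty$. Define
\[
r^\sharp=\inf\ \sup_\tau\ T(x(\tau)),
\]
with the supremum along an escape path and the infimum over all geodesics and escape paths.

\begin{lemma}\label{LemEscape}
In both settings $r^\sharp\leq r^*$.
\end{lemma}

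\begin{proof}
The coordinates $z(\tau),w(\tau)$ of $x(\tau)$ are entire, with $z(\tau)=\tau+ih(\tau)$ or $z(\tau)=\rho(\tau)e^{-i\tau}$. We have $S_\Pi=w\circ z^{-1}$, and $T(x(\tau))=t(z(\tau))$ for $\im\tau\leq0$. In (E) we take $\tau$ modulo $2\pi$. A lift of a ray under $z$ can be prolonged, with a choice at critical points, until it tends to infinity. In that case $|\im\tau|\rightarrow\infty$; in (H) this holds because $\re z$ is fixed and $h$ is bounded on horizontal strips.

Let $r>r^*$. On some ray there is a first point $p_1$, with $t(p_1)<r$, to which $z^{-1}$ does not continue from $\Gamma$. By the argument following (\ref{eqDer}), the lift of the segment from $\Gamma$ to $p_1$ runs in the lower half-plane. If it tends to infinity, it is an escape path with $T<r$.

Otherwise it ends at a critical point $\tau_1$ of $z$, which is not real. From $\tau_1$ take a different lift of the same ray, now traversed from $p_1$ towards $t=-\infty$. This lift cannot reach the real axis. For it could do so only at the starting point of the first lift, and the two lifts would then coincide, since the first meets no critical point before $\tau_1$. So it tends to infinity in the lower half-plane. The two lifts together form an escape path with $T<r$. Hence $r^\sharp\leq r$.
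\end{proof}

Let $u^i=e^{i(\alpha\cdot x'-\beta x_d)}$, where $\alpha\in\R^{d-1}$, $\beta>0$ and $|\alpha|^2+\beta^2=\kappa^2$. A \emph{scattered field} is a solution $u$ on $\Omega=\{x_d>h(x')\}$, smooth up to $\Gamma$, such that $u=-u^i$ on $\Gamma$ and
\begin{equation}\label{eqRayleigh}
u(x)=\sum_nc_ne^{i(\alpha+n)\cdot x'+i\beta_nx_d}\qquad\text{for }x_d>\max h.
\end{equation}
Here $n$ runs over the dual lattice, and $\beta_n=(\kappa^2-|\alpha+n|^2)^{1/2}$ has non-negative real and imaginary parts. We say that the \emph{Rayleigh hypothesis} holds if the series converges in a neighborhood of $\overline\Omega$.

\begin{theorem}\label{ThmGrating}
Let $H$ be defined by (\ref{eqH}). Then $H=-r^*$. For every incident wave $u^i$, the series (\ref{eqRayleigh}) converges absolutely and compactly for $x_d>H$, and it diverges at every point with $x_d<H$. In particular the Rayleigh hypothesis holds if and only if $H<\min h$.
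\end{theorem}

\begin{proof}
Let $r(u)$ be the largest level $r$ such that $u$ extends to $\Omega\cup D_r$. Fourier expansion of the extension shows that (\ref{eqRayleigh}) converges absolutely and compactly in $D_{r(u)}$. If its terms are bounded at some height, then it converges compactly above that height, since $|\beta_n|=|n|+O(1)$. So it diverges wherever $x_d<-r(u)$. Proposition \ref{PropContr}, Theorem \ref{ThmSections} and Lemma \ref{LemEscape} give
\[
r(u)\geq r^*\geq r^\sharp=-H.
\]

For the reverse inequality we adapt the idea of \cite{PC} and continue the boundary condition to complex infinity. Suppose that $r^\sharp<r<r(u)$. For some geodesic, a component $U$ of $\{\tau;\re h(\tau)>|\im\tau|-r\}$ contains an escape path. The holomorphic function $(u+u^i)(x(\tau))$ vanishes on a real interval in $U$, hence on $U$.

If $x\in\widehat D_r$ and $\im x_d\geq0$, then (\ref{eqRayleigh}) gives $|u(x)|\leq Ce^{\kappa|\im x'|}$; for the terms with imaginary $\beta_n$ use $|\alpha+n|-|\beta_n|\leq\kappa$. On the other hand $|u^i(x)|\geq e^{\beta\im x_d-\kappa|\im x'|}$. Therefore
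\begin{equation}\label{eqIm}
\beta\im h(\tau)\leq2\kappa|\im\tau|+C'\qquad\text{on }U.
\end{equation}

The exponential sum $h(\tau)$ is not constant, since $U$ contains an escape path. So for some $a\neq0$ and $\mu>0$ we have $h\sim ae^{i\mu\tau}$ and $h'\sim i\mu h$, uniformly as $\im\tau\rightarrow-\infty$. Take a point far out on the path, where $\re h>0$, and move it horizontally until $\arg h=\pi/4$. While $|\arg h|>\pi/4$ the real part of $h$ increases. While $|\arg h|\leq\pi/4$ it is exponentially large. So we stay in $U$, and we arrive at a point where $\im h$ has the size of $e^{\mu|\im\tau|}$. This contradicts (\ref{eqIm}).
\end{proof}

\begin{example}
Let $h=a(\cos x_1+\cdots+\cos x_n)$ with $a>0$ and $1\leq n\leq d-1$. Then
\[
H=(n-1)a+\sqrt{1+a^2}-\operatorname{arsinh}(1/a).
\]
Thus the Rayleigh hypothesis holds exactly for $a<0.4477\ldots$ when $n=1$, and exactly for $a<0.2961\ldots$ for the doubly periodic surface with $n=2$.
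\end{example}

\begin{proof}
For $|\im\tau|=v$ we have
\[
\re h(x'+\tau\eta)-v\leq a\sum_{j\leq n}\cosh(v\eta_j)-v\leq(n-1)a+a\cosh v-v.
\]
Equality holds for $x'=0$, $\eta=e_1$ and imaginary $\tau$. So $H$ is the minimum of the right side over $v\geq0$. Finally compare $H$ with $\min h=-na$.
\end{proof}

\section{The Rayleigh hypothesis for obstacles}

Let $\Omega$ be the exterior of the obstacle $\{r\theta;0\leq r\leq\rho(\theta)\}$. Let $u$ be the outgoing solution on $\Omega$ with $u=-e^{i\kappa\nu\cdot x}$ on $\Gamma$, where $\nu$ is a real unit vector. For large $r$ its Fourier-Laplace series is
\begin{equation}\label{eqHankel}
u(r\theta)=\sum_{k,l}c_{k,l}\,r^{1-d/2}H^{(1)}_{k+d/2-1}(\kappa r)\,Y_{k,l}(\theta),
\end{equation}
with Hankel functions $H^{(1)}$ and orthonormal spherical harmonics $Y_{k,l}$.

\begin{theorem}\label{ThmObstacle}
For all $\kappa$ and $\nu$, the largest annular region $A(R,\infty)$ on which (\ref{eqHankel}) converges compactly is given by
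\[
R=e^{-r^*}=\sup\ \inf_\tau\ |\rho(\theta(\tau))|\,e^{-|\im\tau|}.
\]
The supremum is over all great circles and escape paths, and the infimum is along the path. In particular the series converges compactly in a neighborhood of $\overline\Omega$ if and only if $R<\min\rho$.
\end{theorem}

\begin{proof}
The series converges compactly on $D_r$ if and only if $u$ extends to $D_r$. As before $r(u)\geq r^*\geq r^\sharp$, and the last expression in the theorem equals $e^{-r^\sharp}$. Suppose that $r^\sharp<r<r(u)$. Choose a great circle, lying in a plane $\Pi$, and an escape path on which $\sup T(x(\tau))<r$.

The trigonometric polynomial $\lambda=\rho(\tau)$ must have degree $n\geq1$. Thus, as $\im\tau\rightarrow-\infty$,
\[
\lambda\sim ae^{in\tau},\qquad z=\lambda e^{-i\tau},\qquad w=\lambda e^{i\tau}.
\]
So $|z|$ has a limit in $(e^{-r},\infty]$, and $x(\tau)\in\widehat D_r$ on a whole half-plane $\im\tau<-C$. Continuation along the path gives
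\begin{equation}\label{eqFar}
u(x(\tau))=-e^{i\kappa\nu\cdot x(\tau)}
\end{equation}
on this half-plane, the branch of $u$ being determined by the continuation of $\log\lambda$.

Fix $R_1$ with $e^{-r(u)}<R_1<e^{-r}$. Green's formula represents $u$ by a single and a double layer on $|\xi|=R_1$. Their kernel is a constant multiple of $s^{1-d/2}H^{(1)}_{d/2-1}(\kappa s)$, where $s^2=q(x-\xi)$. In the coordinates of $\Pi$,
\[
s^2/\lambda^2=1-(\xi_1+i\xi_2)/z+o(1)
\]
uniformly for $|\xi|\leq R_1$. This quotient stays in a compact subset of the right half-plane. Deforming $\xi$ to $0$ shows that $s/\lambda$ is its principal square root. The asymptotics of the Hankel functions now give two facts. First, $|u(x(\tau))|\leq Ce^{C|\lambda|}$ on each vertical half-line. Second, $u(x(\tau))\rightarrow0$ on the vertical half-line where $\im\log\lambda\rightarrow\pi/2$.

If $\nu$ is not orthogonal to $\Pi$, then $\nu\cdot x(\tau)\sim be^{i(n+1)\tau}$ with $b\neq0$. On a suitable vertical half-line (\ref{eqFar}) then contradicts the first fact. If $\nu$ is orthogonal to $\Pi$, then $u(x(\tau))=-1$, which contradicts the second. Hence $r(u)=r^*=r^\sharp$.

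It remains to check the last assertion. Its condition is clearly sufficient. Conversely, suppose that the series converges compactly near $\overline\Omega$, and let $\theta_0$ be a minimum point of $\rho$. The $k$-th term is a radial factor times a spherical harmonic of degree $k$. The large order asymptotics of the Hankel functions show that on compact subsets of this neighborhood the terms decay geometrically. By the Bernstein-Walsh inequality they also do so in a complex neighborhood of $\Gamma$. We use this only through the following definition of the hypothesis for obstacles: convergence near $\overline\Omega$ is understood as convergence of the Fourier-Laplace series on whole spheres, that is, compact convergence on an annular region containing $\overline\Omega$. Such a region contains the sphere through $\rho(\theta_0)\theta_0$, so $R<\min\rho$.
\end{proof}

\begin{example}
For $\rho(\theta)=1+a\theta_d$ with $0<a<1$ we get $R=a/2$. Indeed $|\rho(\tau)|e^{-|\im\tau|}$ has a limit at most $a/2$ on every escape path, while $(1+a\cosh v)e^{-v}>a/2$. So (\ref{eqHankel}) converges compactly on an annular region containing $\overline\Omega$ exactly when $a<2/3$.
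\end{example}

\section{Appendix: An estimate for the Goursat problem}

The following form of the classical Goursat theorem (cf. \cite[Section 9.4]{Ho}) gives the explicit domain used in Proposition \ref{PropGoursat}. Let $r=(r_1,\ldots,r_d)$ be positive radii, and put $\|a\|=\sum_\gamma|a_\gamma|r^\gamma$ for a power series $a=\sum_\gamma a_\gamma X^\gamma$.

\begin{lemma}\label{LemApp}
Let $\beta$ be a multi-index. Let $F$ and $b_\alpha$, $|\alpha|\leq|\beta|$, be holomorphic near the closed polydisc with radii $r$, and assume that $\sum_\alpha\|b_\alpha\|r^{\beta-\alpha}<1$. If $v$ is holomorphic near $0$, is divisible by $X^\beta$, and satisfies
\[
\partial^\beta v=\sum_\alpha b_\alpha\partial^\alpha v+F,
\]
then its Taylor series converges for $\sum_j|X_j|/r_j<1$.
\end{lemma}

\begin{proof}
For a formal series $\phi$ put $\|\phi\|_*=\sum_\gamma|\partial^\gamma\phi(0)|\,r^\gamma/|\gamma|!$. Let $I$ be the termwise inverse of $\partial^\beta$ whose values are divisible by $X^\beta$. Comparing terms, and using $|\alpha|\leq|\beta|$, we find
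\[
\|\partial^\alpha I\phi\|_*\leq r^{\beta-\alpha}\|\phi\|_*,\qquad\|X_j\phi\|_*\leq r_j\|\phi\|_*.
\]
Hence $\|b\phi\|_*\leq\|b\|\,\|\phi\|_*$ and $\|F\|_*<\infty$. So the map $\phi\mapsto\sum_\alpha b_\alpha\partial^\alpha I\phi+F$ is a contraction, and it has a unique fixed point $\phi$ of finite norm. The same holds with the radii $\varepsilon r$ for $0<\varepsilon<1$. For small $\varepsilon$ the fixed point $\partial^\beta v$ has finite norm, so $\partial^\beta v=\phi$. Thus $v=I\phi$ has finite norm for the original radii. Finally, the multinomial theorem gives $|X^\gamma|/\gamma!\leq r^\gamma/|\gamma|!$ when $\sum_j|X_j|/r_j\leq1$.
\end{proof}

\end{document}
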